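\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Unrestricted products of projections in Hilbert $C^{*}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Complemented submodules $M_1,\dots,M_r$ of a Hilbert $C^*$-module are concordant if the module is the direct sum of $\bigcap M_i$ and $\overline{\sum M_i^\perp}$. For $r=2$, Mesland and Rennie showed that concordance is equivalent to $*$-strong convergence of the alternating products of the two projections. We extend this equivalence to every $r$, for periodic, quasi-periodic and almost all random orders of the factors. For each $r$ we also determine exactly the modules $X$ for which it holds in \emph{every} order, on all finite direct sums of copies of $X$. For $r=3,4$ the condition is that positive operators with dense range be invertible over compact subsets of the spectrum of $\K(X)$. For $r\geq5$, the irreducible localisations of $X$ must in addition be finite dimensional. We give the corresponding classification for strong convergence as well. No separability or countable generation is assumed.
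\end{abstract}

\parskip=6pt
\parindent=0pt

\section*{Introduction}

This paper determines how far the method of alternating projections in Hilbert $C^*$-modules extends beyond two submodules. In outline, we first reduce strong convergence of an infinite product of projections to a question about irreducible localisations. We then find, for each number of projections, all modules on which the order of the factors is irrelevant to convergence. Finally we give a large class of orders that work on every module. Here are the details.

Let $M_1,\dots,M_r$ be complemented submodules of a Hilbert $C^*$-module $X$ over a $C^*$-algebra $B$, with projections $P_1,\dots,P_r$. An \emph{order} is a sequence $w(1),w(2),\dots$ in $\{1,\dots,r\}$ that takes each value infinitely often. We study the products
\[
T_n:=P_{w(n)}\cdots P_{w(2)}P_{w(1)} .
\]
When $X$ is a Hilbert space, $T_n$ converges weakly to the projection onto $\bigcap M_i$ \cite{AA}. The convergence is strong if $r=2$ \cite{vN}, or if $w$ is periodic \cite{Halperin} or quasi-periodic \cite{Sakai}. More general orders are studied in \cite{MCB,Thimm,EM}. Strong convergence can fail, as shown by Paszkiewicz \cite{P} for $r=5$ and by Kopeck\'a and M\"uller \cite{KM} for $r=3$. Kopeck\'a \cite{K} proved that closedness of $\sum M_i^\perp$ restores it when $r\leq4$, but not when $r\geq5$.

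In a module there is a further obstruction, since $\bigcap M_i$ need not be complemented \cite{DMR}. Following work of Luo, Moslehian and Xu \cite{LMX}, Mesland and Rennie proved that for $r=2$ the products converge $*$-strongly if and only if
\begin{equation}\label{eq:conc}
X=\bigcap_i M_i\ \oplus\ \overline{\sum_i M_i^\perp},
\end{equation}
see \cite[Theorem 2.9]{MR}. They call such pairs concordant, and we use the same word for any $r$.

Concordance is always necessary for convergence. Our main result, Theorem \ref{main}, says that it is sufficient, for all orders and all families of $r$ submodules of $X,X^2,X^3,\dots$, exactly when $X$ satisfies the condition in the following table.
\begin{center}
\begin{tabular}{c|c|c}
 & strong convergence & $*$-strong convergence\\ \hline
$r=2$ & no condition & no condition \cite{MR}\\
$r=3,4$ & pointwise coercive & locally coercive\\
$r\geq5$ & all $\dim X_\pi<\infty$ & locally coercive and all $\dim X_\pi<\infty$
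\end{tabular}
\end{center}
Here $X_\pi$ is the localisation at an irreducible representation $\pi$. Pointwise coercivity means that every positive adjointable operator with dense range is invertible on each $X_\pi$, and local coercivity means that this happens locally uniformly on the set where $X_\pi\neq0$. For countably generated $X$, the first condition says that all primitive quotients of $\K(X)$ are unital, and the second that $\K(X)$ is locally unital. For instance, among full countably generated modules over a commutative algebra, the last column for $r\geq3$ singles out the locally trivial vector bundles of finite rank (Corollary \ref{bundles}).

Sufficiency rests on the theorems of Amemiya--Ando and Kopeck\'a, on a local-global principle for strong convergence (Theorem \ref{locglob}), and on a separate argument for the adjoints (Proposition \ref{uniform}). For necessity we build divergent products inside a prescribed module.

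In Section \ref{sec:appl} we show that on an arbitrary module, \eqref{eq:conc} is equivalent to $*$-strong convergence for all quasi-periodic orders and almost all random ones (Theorem \ref{orders}). The orders that give strong convergence for all concordant families are the same as in Hilbert space. We do not obtain a combinatorial description of that class. For $*$-strong convergence, modules admit strictly fewer orders than Hilbert spaces do (Remark \ref{example}).

{\bf Notation.} We write $\End_B^*(X)$ and $\K(X)$ for the adjointable and the compact operators on $X$, and $X^k$ for the direct sum of $k$ copies of $X$. A bounded sequence $S_n$ in $\End^*_B(X)$ \emph{converges strongly} if $S_nx$ is norm Cauchy for every $x\in X$, and \emph{$*$-strongly} if the same is also true of $S_n^*x$. For a family $M_1,\dots,M_r$ we put $Q_i:=1-P_i$ and $\Omega:=\bigcap M_i$. Compact spaces are not assumed to be Hausdorff.

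\section{Concordant families}

For a representation $\pi$ of $B$ on $H_\pi$, let $X_\pi:=X\otimes_BH_\pi$ and $T_\pi:=T\otimes1$ for $T\in\End^*_B(X)$. Put
\[
\Sigma:=\{\pi\in\widehat B: X_\pi\neq0\}.
\]
This space is the same for $X$ and for $X^k$. The Rieffel correspondence identifies it with the spectrum of $\K(X)$ \cite[Section 3.3]{RW}. We use the following standard consequences \cite[Sections 3.2--3.4]{Dix}. The space $\Sigma$ is a locally compact Baire space whose open sets correspond to the ideals of $\K(X)$. For $T\in\End^*_B(X)$ the function $\pi\mapsto\|T_\pi\|$ is lower semicontinuous on $\Sigma$, with supremum $\|T\|$. For $z\in\K(X)$ and $\eps>0$, the set $\{\pi\in\Sigma:\|z_\pi\|\geq\eps\}$ is compact.

A bounded sequence $S_n$ tends strongly to $0$ if and only if $\|S_nz\|\to0$ for all $z\in\K(X)$. Strong convergence of a bounded sequence passes to every localisation.

\begin{lemma}\label{dense}
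For a positive $h\in\End^*_B(X)$ the following are equivalent:
\begin{enumerate}
\item $h$ has dense range;
\item $h_\pi$ is injective for every $\pi\in\Sigma$;
\item $\K(X)h$ is dense in $\K(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1\Rightarrow2$. The operator $h_\pi$ is self-adjoint with dense range.

$2\Rightarrow3$. A proper closed left ideal is contained in the left kernel of a pure state \cite[2.9.5]{Dix}. So if 3 fails, there are $\pi\in\Sigma$ and a unit vector $\xi\in X_\pi$ with $z_\pi h_\pi\xi=0$ for all $z\in\K(X)$. Then $h_\pi\xi=0$.

$3\Rightarrow1$. Taking adjoints, $h\K(X)$ is dense in $\K(X)$, and $\K(X)X$ is dense in $X$.
\end{proof}

\begin{defn}
A family $M_1,\dots,M_r$ of complemented submodules is \emph{concordant} if \eqref{eq:conc} holds. We then write $P_\Omega$ for the projection onto $\Omega$ and put $\Delta:=P_\Omega+Q_1+\dots+Q_r$.
\end{defn}

\begin{lemma}\label{Delta}
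For a concordant family, $\Delta$ has dense range, and $(P_\Omega)_\pi$ is the projection onto $\bigcap_i\Ran(P_i)_\pi$ for every representation $\pi$.
\end{lemma}
\begin{proof}
A vector in $\ker\Delta_\pi$ is orthogonal to the ranges of $(P_\Omega)_\pi$ and of all $(Q_i)_\pi$. By concordance these ranges span a dense subspace. Hence $\Delta_\pi$ is injective, and Lemma \ref{dense} applies. If $\xi\in\bigcap\Ran(P_i)_\pi$, then $\xi-(P_\Omega)_\pi\xi\in\ker\Delta_\pi$, so $\xi\in\Ran(P_\Omega)_\pi$. The other inclusion is clear.
\end{proof}

We need two results about Hilbert spaces.

\begin{thm}\label{known}
Let $M_1,\dots,M_r$ be closed subspaces of a Hilbert space and $w$ an order.
\begin{enumerate}
\item {\rm(Amemiya--Ando \cite{AA})} $T_n\to P_\Omega$ in the weak operator topology.
\item {\rm(Kopeck\'a \cite[Corollary 2.3]{K})} If $r\in\{3,4\}$ and $\sum M_i^\perp$ is closed, then $T_n$ converges strongly.
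\end{enumerate}
\end{thm}

In any module we have, with $T_0=1$,
\begin{equation}\label{eq:tele}
x-T_nx=\sum_{l=1}^nQ_{w(l)}T_{l-1}x\in\sum_iM_i^\perp .
\end{equation}

\begin{prop}\label{weak}
Let $w$ be any order. The family $M_1,\dots,M_r$ is concordant if and only if $T_nx$ converges in the weak topology of the Banach space $X$ for every $x\in X$. The limit is then $P_\Omega x$.
\end{prop}
\begin{proof}
If $\sigma$ is a state of $B$ with GNS representation $\pi$ and cyclic vector $\zeta$, then
\[
\sigma(\langle y,T_nx\rangle)=\langle y\otimes\zeta,(T_n)_\pi(x\otimes\zeta)\rangle .
\]
For a concordant family this tends to $\sigma(\langle y,P_\Omega x\rangle)$, by Theorem \ref{known}(1) and Lemma \ref{Delta}. The functionals $\sigma(\langle y,\cdot\rangle)$ span a norm dense subspace of the dual of $X$, by Schweizer's description of that dual (see \cite[Proposition 2.6]{MR}). So the bounded sequence $T_nx$ converges weakly to $P_\Omega x$.

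Conversely, suppose that $T_nx\to x'$ weakly. Theorem \ref{known}(1) gives $\sigma(\langle y,Q_iT_nx\rangle)\to0$ for all $\sigma$, $y$ and $i$, so $x'\in\Omega$. Closed subspaces are weakly closed, so $x-x'\in\overline{\sum M_i^\perp}$ by \eqref{eq:tele}.
\end{proof}

The passage from weak to norm convergence is made in \cite{MR} by taking convex combinations. We use instead the following standard form of Dini's theorem, which involves only pure states.

\begin{lemma}\label{Dini}
Let $b_1\geq b_2\geq\dots\geq0$ in a $C^*$-algebra. If $\sigma(b_n)\to0$ for every pure state $\sigma$, then $\|b_n\|\to0$.
\end{lemma}
\begin{proof}
The positive functionals of norm at most one form a weak$^*$ compact convex set, whose extreme points are $0$ and the pure states. On it, $\sigma\mapsto\lim_n\sigma(b_n)$ is affine and upper semicontinuous. By Bauer's maximum principle it vanishes identically. By Dini's theorem the convergence is uniform.
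\end{proof}

For a concordant family put $S_n:=T_n-P_\Omega$. Then $S_{n+1}=P_{w(n+1)}S_n$, so
\begin{equation}\label{eq:mono}
S_{n+1}^*S_{n+1}\leq S_n^*S_n .
\end{equation}

\begin{thm}\label{locglob}
Let $M_1,\dots,M_r$ be complemented submodules of $X$ and $w$ an order. Then $T_n$ converges strongly if and only if the family is concordant and $(T_n)_\pi$ converges strongly for every $\pi\in\Sigma$. The limit is $P_\Omega$.
\end{thm}
\begin{proof}
Necessity follows from Proposition \ref{weak}. If the conditions hold, then $(S_n)_\pi\to0$ strongly for every irreducible $\pi$, by Theorem \ref{known}(1) and Lemma \ref{Delta}. For $x\in X$ and a pure state $\sigma$ with GNS pair $(\pi,\zeta)$ we obtain
\[
\sigma(\langle S_nx,S_nx\rangle)=\|(S_n)_\pi(x\otimes\zeta)\|^2\to0 .
\]
By \eqref{eq:mono} and Lemma \ref{Dini}, $\|S_nx\|\to0$.
\end{proof}

\begin{corl}\label{transfer}
An order gives strong convergence for all concordant families in all Hilbert $C^*$-modules if and only if it does so for all families of closed subspaces of Hilbert spaces.
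\end{corl}

\section{The theorem of alternating projections in arbitrary order}

\subsection{Coercive modules}

For a nonempty set $K\subset\Sigma$ write $T_K:=\bigoplus_{\pi\in K}T_\pi$.

\begin{defn}
The module $X$ is \emph{coercive over $K$} if $h_K$ is invertible for every positive $h\in\End^*_B(X)$ with dense range. It is \emph{pointwise coercive} if it is coercive over every singleton, and \emph{locally coercive} if it is coercive over every nonempty compact subset of $\Sigma$.
\end{defn}

Locally coercive modules are pointwise coercive. By Lemma \ref{dense}, so are modules whose irreducible localisations are finite dimensional.

\begin{lemma}\label{amplify}
If $X$ is coercive over $K$, then so is $X^k$ for every $k$.
\end{lemma}
\begin{proof}
We use induction on $k$, and Lemma \ref{dense} throughout. Let $h=\left(\begin{smallmatrix}a&b\\b^*&d\end{smallmatrix}\right)$ be positive with dense range on $X^{k-1}\oplus X$. Each $d_\pi$ is injective, so $d_K\geq\eps$ for some $\eps>0$. Put $d':=\max(d,\eps)$ by functional calculus, and let $h'$ be $h$ with $d$ replaced by $d'$. Then $h'\geq h$ and $h'_K=h_K$. Moreover
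\[
h'=U^*\begin{pmatrix}c&0\\0&d'\end{pmatrix}U,\qquad
U=\begin{pmatrix}1&0\\(d')^{-1}b^*&1\end{pmatrix},\qquad c=a-b(d')^{-1}b^* .
\]
As $U$ is invertible, $c$ is positive and each $c_\pi$ is injective. By induction $c_K$ is invertible, and therefore so is $h_K$.
\end{proof}

There is no analogue of \eqref{eq:mono} for $S_nS_n^*$. The next result replaces it.

\begin{prop}\label{uniform}
Let $S_n\in\End^*_B(X)$ tend strongly to $0$, with $S_n^*S_n$ decreasing. If $X$ is coercive over $K$, then $\|(S_n)_K\|\to0$. If $X$ is locally coercive, then $S_n^*\to0$ strongly.
\end{prop}
\begin{proof}
Let $D$ be the separable $C^*$-algebra generated by $1$ and the $S_n$. By Lemma \ref{Dini}, applied in the image of $D$ under $T\mapsto T_K$, it suffices to show that $\phi(S_n^*S_n)\to0$ for each pure state $\phi$ of $D$ that factors through this image.

Let $L=\{c\in D:\phi(c^*c)=0\}$. Choose a dense sequence $c_j$ in the unit ball of $L$ and put $h:=\sum_j2^{-j}c_j^*c_j$. Since $\phi(h)=0$, the operator $h_K$ is not invertible. By coercivity, $h$ does not have dense range. Hence there are $\pi\in\Sigma$ and a unit vector $\xi\in X_\pi$ with $h_\pi\xi=0$, and then $c_\pi\xi=0$ for all $c\in L$. The state $T\mapsto\langle\xi,T_\pi\xi\rangle$ of $D$ thus vanishes on $L+L^*$. As $\phi$ is pure, $L+L^*=\ker\phi$ \cite[2.9.1]{Dix}, so this state equals $\phi$. Consequently
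\[
\phi(S_n^*S_n)=\|(S_n)_\pi\xi\|^2\to0 .
\]

For the second claim let $z\in\K(X)$ and $0<\eps<\|z\|$, and take the compact set $K=\{\pi:\|z_\pi\|\geq\eps\}$. Then
\[
\|S_n^*z\|\leq\max\{\|(S_n)_K\|\,\|z\|,\ \eps\|S_1\|\},
\]
and it follows that $\|S_n^*z\|\to0$.
\end{proof}

\subsection{Divergent products}

A \emph{word} $W$ is a nonempty finite product of two noncommuting letters, and $|W|$ is its length. For positive operators $a,b$, let $W[a,b]$ be the contraction obtained by substituting $e^{-a}$ for the first letter and $e^{-b}$ for the second.

Suppose that the two letters occur $p$ and $q$ times in $W$. If $a,b,a',b'$ are positive operators on a Hilbert space and $F$ is a closed subspace invariant under $a'$ and $b'$, then
\begin{equation}\label{eq:pert}
\big\|(W[a,b]-W[a',b'])|_F\big\|\leq p\,\|(a-a')|_F\|+q\,\|(b-b')|_F\| .
\end{equation}
This follows by telescoping from $e^{-a}-e^{-a'}=\int_0^1e^{-ta}(a'-a)e^{-(1-t)a'}\,dt$.

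The next two lemmas adapt the construction of Paszkiewicz, Kopeck\'a and M\"uller \cite{P,KM,KP}. The ideas of following a quarter circle by projections onto lines, and of gluing such blocks with alternating r\^oles, are theirs. To transplant the construction into a given module we need a version with compact generators that tolerates a diagonal perturbation.

\begin{lemma}\label{block}
For each $\eps>0$ there are a finite dimensional Hilbert space $F$, orthonormal vectors $u,v\in F$, a positive contraction $c$ on $F$ and a word $U$ such that
\[
\|U[c,R]u-v\|<\eps,
\]
where $R$ is the projection onto $\{u,v\}^\perp$.
\end{lemma}
\begin{proof}
Let $u,v$ be the standard basis of $\C^2$. Choose $m$ so that $1-\cos^m\theta<\eps$ for $\theta=\pi/(2m)$. For $1\leq j\leq m$ let $q_j$ be the projection onto $\nu_j:=-\sin(j\theta)u+\cos(j\theta)v$. Then
\begin{equation}\label{eq:circle}
(1-q_m)\cdots(1-q_1)u=(\cos^m\theta)\,v .
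\end{equation}
Let $F=\C^m\oplus\C^2$. For an integer $N\geq2$ define an isometry $J:\C^2\to F$ and a positive contraction $c$ on $F$ by
\[
J\xi=\Big(\big(N^{-l/2}\langle\nu_l,\xi\rangle\big)_{l=1}^m,\ \Big(1-\sum_lN^{-l}q_l\Big)^{1/2}\xi\Big),\qquad
c=\diag\big(N^{2l-2m}\big)_{l=1}^m\oplus0 .
\]
With the integers $t_j=N^{2m-2j}$ we have
\[
J^*e^{-t_jc}J=1-\sum_{l=1}^mN^{-l}\big(1-e^{-N^{2l-2j}}\big)q_l
=1-N^{-j}\Big((1-e^{-1})q_j+O(N^{-1})\Big),
\]
because each term with $l\neq j$ has norm at most $N^{-j-1}$. For a fixed positive integer $s$ it follows that
\[
\lim_{N\to\infty}\big(J^*e^{-t_jc}J\big)^{sN^j}=\exp\big(-s(1-e^{-1})q_j\big).
\]
The right side tends to $1-q_j$ as $s\to\infty$. Choose $s$ large, then $N$ large, and identify $\C^2$ with its image under $J$, so that $JJ^*=1-R$. By \eqref{eq:circle}, a finite product of the operators $e^{-c}$ and $1-R$ maps $u$ to within less than $\eps$ of $v$. Finally replace $1-R$ by $e^{-nR}$ with $n$ large.
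\end{proof}

\begin{lemma}\label{glue}
There are a Hilbert space $H$ with orthonormal basis $(e_j)_{j\geq1}$, distinct basis vectors $u_1,u_2,\dots$, positive compact operators $a_0,b_0$, words $W_k$ and numbers $\beta_j\in(0,1]$ such that
\begin{equation}\label{eq:step}
\|W_k[a_0+d,b_0]u_k-u_{k+1}\|<2^{-k-2},\qquad k\geq1,
\end{equation}
for every diagonal operator $d=\diag(d_j)$ with $0\leq d_j\leq\beta_j$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{block} with $\eps_k=2^{-k-3}$ to obtain $F_k,c_k,R_k,U_k$. Let $H$ be the orthogonal sum of the spaces $\Ran R_k$ and a space with orthonormal basis $(u_k)$. Identify $F_k$ with $\C u_k\oplus\C u_{k+1}\oplus\Ran R_k$, with $u_k,u_{k+1}$ in place of $u,v$, and extend $c_k$ and $R_k$ by zero. The basis $(e_j)$ consists of the $u_k$ and orthonormal bases of the spaces $\Ran R_k$.

Choose integers $n_k\geq k$ so large that
\[
k\,|U_k|\,\big(n_{k-1}^{-1}+n_{k+1}^{-1}\big)\leq\eps_k/2\qquad(k\geq1),
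\]
where the term $n_0^{-1}$ is omitted. Put
\[
a_0=\sum_{k\text{ odd}}\frac{c_k}{n_k}+\sum_{k\text{ even}}\frac{R_k}{k},\qquad
b_0=\sum_{k\text{ even}}\frac{c_k}{n_k}+\sum_{k\text{ odd}}\frac{R_k}{k}.
\]
Each is an orthogonal sum of finite rank operators whose norms tend to $0$, so both are compact. To form $W_k$, replace the first letter of $U_k$ by its $n_k$-th power and the second by its $k$-th power, and then interchange the two letters if $k$ is even. Each $e_j$ belongs to at most two of the $F_k$. We can therefore choose $\beta_j\in(0,1]$ with $|W_k|\beta_j\leq\eps_k/2$ whenever $e_j\in F_k$.

Let $k$ be odd. Then $W_k[c_k/n_k,R_k/k]=U_k[c_k,R_k]$, and $F_k$ is invariant under $c_k$ and $R_k$. On $F_k$ we have $a_0=c_k/n_k$, while $b_0-R_k/k$ has norm at most $n_{k-1}^{-1}+n_{k+1}^{-1}$ there. The second letter occurs at most $k|U_k|$ times in $W_k$. So \eqref{eq:pert} gives
\[
\|W_k[a_0+d,b_0]u_k-U_k[c_k,R_k]u_k\|\leq\eps_k/2+\eps_k/2,
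\]
and \eqref{eq:step} follows. For even $k$ the same estimate holds with the r\^oles of $a_0$ and $b_0$ exchanged, the contribution of $d$ again being at most $\eps_k/2$.
\end{proof}

By \eqref{eq:step}, applying $W_1,\dots,W_k$ in succession carries $u_1$ to within $1/4$ of $u_{k+1}$. The resulting orbit is not Cauchy. In particular both letters occur infinitely often, since the powers of a positive contraction converge strongly.

We next lift compact operators from a localisation to the module.

\begin{lemma}\label{lift}
Let $\pi\in\Sigma$, let $h\in\End^*_B(X)$ be positive, and let $I_1,I_2,\dots$ be disjoint open intervals that meet $\spec(h_\pi)$. There are unit vectors $\xi_j$ in the spectral subspaces of $h_\pi$ for $I_j$ whose closed span $H_0$ has the following property. Every compact operator on $H_0$ is the restriction of $z_\pi$ for some $z\in\K(X)$ such that $H_0$ reduces $z_\pi$. For a positive operator, $z$ can be taken positive.
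\end{lemma}
\begin{proof}
Take a real function $g_j\in C_c(I_j)$ equal to $1$ on a neighbourhood of a point of $\spec(h_\pi)$, and a unit vector $\xi_j$ in the spectral subspace of that neighbourhood. Then $g_i(h_\pi)\xi_j=\delta_{ij}\xi_j$. The elements $z\in\K(X)$ for which $H_0$ reduces $z_\pi$ form a $C^*$-algebra $D$, and $z\mapsto z_\pi|_{H_0}$ is a $*$-homomorphism on $D$.

Let $i\neq j$. By Kadison's transitivity theorem \cite[2.8.3]{Dix} there is a self-adjoint $c\in\K(X)$ such that $c_\pi$ interchanges $\xi_i$ and $\xi_j$. For $z=g_i(h)cg_j(h)$ we have $z_\pi\xi_l=\delta_{lj}\xi_i$ and $z^*_\pi\xi_l=\delta_{li}\xi_j$. Thus $z\in D$, and $z$ restricts to a matrix unit. The range of a $*$-homomorphism is a $C^*$-algebra, so it contains $\K(H_0)$, and its positive elements have positive preimages.
\end{proof}

Words are converted into products of projections by taking graphs. For an adjointable $s:Y\to X$, the graph $G(s)\subset Y\oplus X$ is the range of the adjointable isometry $\binom1s(1+s^*s)^{-1/2}$. It is therefore complemented, and its complement is $\{(-s^*x,x):x\in X\}$. For the three submodules $M_1=G(0)$, $M_2=G(s)$, $M_3=G(t)$ we obtain
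\begin{equation}\label{eq:graph}
P_1P_2P_1=(1+s^*s)^{-1}\oplus0,\qquad P_1P_3P_1=(1+t^*t)^{-1}\oplus0 .
\end{equation}

\begin{lemma}\label{triple}
Let $a,b\in\End^*_B(X)$ be positive, and suppose that $a$ has dense range. There is a concordant triple in $X^2$ with $\Omega=0$, $P_1P_2P_1=e^{-a}\oplus0$ and $P_1P_3P_1=e^{-b}\oplus0$.
\end{lemma}
\begin{proof}
Take $Y=X$, $s=(e^a-1)^{1/2}$ and $t=(e^b-1)^{1/2}$ in \eqref{eq:graph}. By Lemma \ref{dense}, $s$ has dense range. Hence $M_1^\perp+M_2^\perp=\Ran s\oplus X$ is dense in $X^2$.
\end{proof}

We can now show that the failure of each of our three conditions produces divergence.

\begin{prop}\label{notpointwise}
If $X$ is not pointwise coercive, there are a concordant triple in $X^2$ and an order for which $T_n$ does not converge strongly.
\end{prop}
\begin{proof}
Choose a positive $h$ with dense range and $\pi\in\Sigma$ such that $h_\pi$ is not invertible. Since $h_\pi$ is injective, $0$ is an accumulation point of its spectrum. So there are bounded open intervals $I_j$ meeting $\spec(h_\pi)$, with $0<\sup I_{j+1}<\inf I_j\to0$. Take $\xi_j$ and $H_0$ from Lemma \ref{lift}, and identify the space $H$ of Lemma \ref{glue} with $H_0$ by $e_j\mapsto\xi_j$. Lift $a_0,b_0$ to positive elements $a_1,b\in\K(X)$.

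Choose numbers $0<d_j\leq\beta_j$ decreasing to $0$. Let $f$ be a continuous function on $[0,\infty)$ with $f(0)=0$, $f>0$ elsewhere, and $f=d_j$ on $I_j$. Put $a:=a_1+f(h)$. Since $a\geq f(h)$, Lemma \ref{dense} shows that $a$ has dense range. The space $H_0$ reduces $a_\pi$ and $b_\pi$, and their restrictions are $a_0+\diag(d_j)$ and $b_0$.

Take the triple of Lemma \ref{triple}. Substituting $P_1P_2P_1$ and $P_1P_3P_1$ for the letters of $\cdots W_2W_1$ defines an order. By Lemma \ref{glue}, $(T_n)_\pi(u_1,0)$ diverges.
\end{proof}

\begin{prop}\label{notfinite}
If $\dim X_\pi=\infty$ for some $\pi\in\Sigma$, there are five complemented submodules of $X^3$ with $\sum M_i^\perp=X^3$ and an order for which $T_n$ does not converge strongly.
\end{prop}
\begin{proof}
The image of $\K(X)$ acts irreducibly on $X_\pi$, so it is an infinite dimensional $C^*$-algebra. It therefore contains a positive element with infinite spectrum \cite[Exercise 4.6.14]{KR}. Lemma \ref{lift}, applied to a positive lift of this element, provides an infinite dimensional subspace $H_0\subset X_\pi$.

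Identify the space $H$ of Lemma \ref{glue} with $H_0\oplus H_0$ in such a way that $u_k$ lies in the first summand for odd $k$ and in the second for even $k$. Let $V:H_0\oplus H_0\to H_0$ be unitary. Then $V(e^{a_0}-1)^{1/2}$ and $V(e^{b_0}-1)^{1/2}$ are rows of two compact operators on $H_0$. Lift their entries by Lemma \ref{lift} to obtain adjointable maps $s,t:X^2\to X$. In $X^3=X^2\oplus X$ put
\[
M_1=G(0),\quad M_2=G(s),\quad M_3=G(t),\quad M_4=X\oplus0\oplus0,\quad M_5=0\oplus X\oplus0 .
\]
Clearly $M_4^\perp+M_5^\perp=X^3$. By \eqref{eq:graph}, the operators $(P_1P_2P_1)_\pi$ and $(P_1P_3P_1)_\pi$ restrict to $e^{-a_0}$ and $e^{-b_0}$ on $H_0\oplus H_0\oplus0$.

Form an order from $\cdots W_2W_1$ as before, but after $W_k$ insert whichever of $P_4,P_5$ fixes $u_{k+1}$ in the localisation. This does not increase the error in \eqref{eq:step}, where now $d=0$. All five projections occur infinitely often, and the orbit of $u_1$ diverges.
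\end{proof}

\begin{prop}\label{notlocal}
If $X$ is pointwise coercive but not locally coercive, there are a concordant triple in $X^2$ and an order for which $T_n$ does not converge $*$-strongly.
\end{prop}
\begin{proof}
There is a positive contraction $h$ with dense range such that the function
\[
m(\pi):=\min\spec(h_\pi)=1-\|(1-h)_\pi\|
\]
has infimum $0$ on some compact set. The function $m$ is upper semicontinuous and strictly positive on $\Sigma$. The open sets $\{\pi:\|z_\pi\|>1\}$, for $z\in\K(X)$, cover $\Sigma$. By compactness we can fix $z$ so that $m$ has infimum $0$ on $O:=\{\pi:\|z_\pi\|>1\}$.

Put $t_1=1$. Given $t_k>0$, the nonempty open set $O\cap\{m<t_k\}$ is covered by the closed sets $\{m\geq1/n\}$. By the Baire property it contains a nonempty open set $O_k$ on which $m\geq t_{k+1}$, for some $0<t_{k+1}\leq t_k/2$. The sets $O_k$ obtained in this way are pairwise disjoint. Let $J_k\subset\K(X)$ be the ideal with spectrum $O_k$, and choose $\pi_k\in O_k$. Then $J_k$ acts irreducibly on $X_{\pi_k}$, and $J_l$ acts there as zero for $l\neq k$.

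Choose unit vectors $\xi_k\in X_{\pi_k}$ with $\|h_{\pi_k}\xi_k\|<t_k$. As $z\in\overline{\K(X)h}$, we have $\|z_{\pi_k}\xi_k\|\to0$. Since $\|z_{\pi_k}\|>1$, after discarding finitely many $k$ there are unit vectors $\eta_k\perp\xi_k$ with $\|z_{\pi_k}\eta_k\|>1/2$. Kadison's transitivity theorem and functional calculus give a positive contraction $c_k\in J_k$ such that $(c_k)_{\pi_k}$ fixes $\xi_k-\eta_k$ and annihilates $\xi_k+\eta_k$. For $b:=\sum_k2^{-k}c_k$ we get
\[
\|b_{\pi_k}\|\leq2^{-k},\qquad\lim_{n\to\infty}(e^{-nb})_{\pi_k}\xi_k=\tfrac12(\xi_k+\eta_k).
\]

Let $W$ be any word. By \eqref{eq:pert} with $a'=b'=0$ and $F=\C\xi_k$,
\[
\|W[h,b]_{\pi_k}\xi_k-\xi_k\|\leq|W|\,(t_k+2^{-k})\to0 .
\]
Taking $k$ large and then $n$ large, we find $\|z\,e^{-nb}\,W[h,b]\|>1/5$. Thus every word can be prolonged on the left to a word $W'$ with $\|zW'[h,b]\|>1/5$. Do this repeatedly, adding both letters between successive prolongations. For the triple that Lemma \ref{triple} associates with $h,b$, this gives an order with
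\[
\limsup_n\|T_n^*(z^*\oplus0)\|\geq1/5 .
\]
By Proposition \ref{weak}, the only possible $*$-strong limit of $T_n$ is $P_\Omega=0$, and this inequality excludes it.
\end{proof}

\subsection{The classification}

\begin{defn}
A Hilbert $C^*$-module $X$ has the \emph{strong $r$-projection property} if, for every $k\geq1$, every family of $r$ complemented submodules of $X^k$ and every order, $T_n$ converges strongly if and only if the family is concordant. The \emph{$*$-strong $r$-projection property} is defined in the same way with $*$-strong convergence.
\end{defn}

Our main theorem now follows. Its first part is the theorem of Mesland and Rennie.

\begin{thm}\label{main}
Let $X$ be a Hilbert $C^*$-module over an arbitrary $C^*$-algebra $B$.
\begin{enumerate}
\item $X$ has the strong and the $*$-strong $2$-projection property.
\item Let $r\in\{3,4\}$. Then $X$ has the strong $r$-projection property if and only if it is pointwise coercive. It has the $*$-strong $r$-projection property if and only if it is locally coercive.
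\item Let $r\geq5$. Then $X$ has the strong $r$-projection property if and only if $\dim X_\pi<\infty$ for every irreducible representation $\pi$ of $B$. It has the $*$-strong $r$-projection property if and only if, in addition, it is locally coercive.
\end{enumerate}
Whenever the products converge, their limit is $P_\Omega$. Whenever one of the properties fails, it fails for a concordant family in $X^2$ or $X^3$.
\end{thm}
\begin{proof}
By Proposition \ref{weak}, convergence implies concordance and determines the limit. For sufficiency of the stated conditions, fix a concordant family in $X^k$ and an order.

Let $r=2$. Von Neumann's theorem \cite{vN} and Theorem \ref{locglob} show that both sequences of alternating products converge strongly to $P_\Omega$. After deletion of repeated factors, $T_n$ and $T_n^*$ are alternating products whose lengths tend to infinity. This proves 1.

Let $r\in\{3,4\}$ and let $X$ be pointwise coercive. By Lemmas \ref{Delta} and \ref{amplify}, $\Delta_\pi$ is surjective for each $\pi\in\Sigma$. Hence $\sum_i\Ran(Q_i)_\pi=\ker(P_\Omega)_\pi$, which is closed. By Theorem \ref{known}(2), $(T_n)_\pi$ converges strongly. If instead $r\geq5$ and all $X_\pi$ are finite dimensional, the same conclusion follows from Theorem \ref{known}(1). In both cases $T_n\to P_\Omega$ strongly by Theorem \ref{locglob}. If $X$ is also locally coercive, then so is $X^k$, and $T_n^*\to P_\Omega$ strongly by \eqref{eq:mono} and Proposition \ref{uniform}.

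For necessity, note that a counterexample with $r$ submodules gives one with any larger number: add copies of $M_1$ and distribute the occurrences of $P_1$ among them. For $r\geq3$, Proposition \ref{notpointwise} shows that either property forces pointwise coercivity. Proposition \ref{notlocal} then shows that the $*$-strong property forces local coercivity. For $r\geq5$, Proposition \ref{notfinite} shows that either property forces finite dimensional localisations.
\end{proof}

\begin{rmk}
Direct sums are needed for necessity, because $X$ itself may have no nontrivial complemented submodules. An example with infinite dimensional localisations is
\[
X=B=\{f\in C([0,1],\mathbb B(\ell^2)):f(0)\in\C1\}.
\]
\end{rmk}

\begin{rmk}
For countably infinite families no nonzero module has the corresponding property. Consider the lines in $\C^2$ spanned by $(\cos\theta,\sin\theta)$, where $\theta$ is a rational multiple of a full turn. Run around the circle repeatedly, using $j!$ equal steps for $j=3,4,\dots$. Each line occurs infinitely often. The squares of the steps are summable, so the orbit of $(1,0)$ stays away from $0$ and diverges. Tensoring with $X$ gives a concordant family in $X^2$ with divergent products.
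\end{rmk}

\section{Bundles, closed sums and recurrent orders}\label{sec:appl}

We now make the conditions of Theorem \ref{main} explicit for the usual classes of modules, and then turn to orders for which no condition is needed.

\subsection{Countably generated modules}

\begin{prop}\label{unital}
If $e_K=1$ for some $e\in\K(X)$, then $X$ is coercive over $K$. The converse holds if $X$ is countably generated. For countably generated $X$ it follows that:
\begin{enumerate}
\item $X$ is pointwise coercive if and only if every primitive quotient of $\K(X)$ is unital;
\item $X$ is locally coercive if and only if every point of $\Sigma$ has a neighbourhood $O$ with $e_O=1$ for some $e\in\K(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h\geq0$ have dense range. By Lemma \ref{dense} there is $z\in\K(X)$ with $\|e-zh\|<1$. Then $z_Kh_K$ is invertible, so the positive operator $h_K$ is bounded below and hence invertible. If $X$ is countably generated, $\K(X)$ contains a strictly positive element $h$ \cite[Chapter 6]{Lance}, which has dense range. If $h_K$ is invertible, take $e=f(h)$ with $f$ continuous, $f(0)=0$ and $f=1$ on $\spec(h_K)$.

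Statement 1 is the case of singletons. Statement 2 follows because $\Sigma$ is locally compact and coercivity passes to subsets and finite unions.
\end{proof}

Algebras with the property in 2 are called \emph{locally unital}; compare \cite{Brown}.

\begin{corl}\label{bundles}
Let $X$ be a full, countably generated module over $C_0(Y)$, and let $r\geq3$. Then $X$ has the strong $r$-projection property if and only if its fibres $X_y$ are finite dimensional. It has the $*$-strong $r$-projection property if and only if they form a locally trivial vector bundle with finite dimensional fibres.
\end{corl}
\begin{proof}
The primitive quotients of $\K(X)$ are the algebras $\K(X_y)$, which gives the first claim. A finite local orthonormal frame gives an $e\in\K(X)$ equal to $1$ near a given point.

Conversely, suppose that $e_y=1$ for $y$ near $y_0$. Then $X_{y_0}$ is finite dimensional. Choose $x_1,\dots,x_d\in X$ that form a basis at $y_0$ and are orthonormal near $y_0$, and put $p=\sum_ix_i\langle x_i,\cdot\rangle$. As $Y$ is Hausdorff, $y\mapsto\|(e-p)_y\|$ is continuous. It vanishes at $y_0$, and near $y_0$ it is the norm of a projection. So it vanishes near $y_0$, and the $x_i$ form a local frame. Now apply Proposition \ref{unital} and Theorem \ref{main}.
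\end{proof}

\subsection{Norm convergence and closed sums}

For a pair of submodules, norm convergence of the alternating products is equivalent to closedness of $M_1^\perp+M_2^\perp$ \cite[Section 3.2]{MR}. For arbitrary orders, this extends to four submodules and no further.

\begin{corl}\label{norm}
Let $M_1,\dots,M_r$ be complemented submodules of any Hilbert $C^*$-module $X$, and let $w$ be an order. If $T_n$ converges in norm, then $\sum M_i^\perp$ is closed. The converse holds for $r\leq4$.

For $r\geq5$ and unital $B$, the converse holds for all orders and all families in the modules $B^k$ if and only if every irreducible representation of $B$ is finite dimensional.
\end{corl}
\begin{proof}
Norm convergence implies concordance and $\|T_n-P_\Omega\|<1$ for some $n$. Then $1-T_n$ maps $\Omega^\perp$ onto itself, and $\sum M_i^\perp=\Omega^\perp$ by \eqref{eq:tele}.

Suppose that $\sum M_i^\perp$ is closed. It is the range of the row $R=(Q_1,\dots,Q_r)$. By \cite[Theorem 3.2]{Lance}, $X=\ker R^*\oplus\Ran R$ and $\Ran RR^*=\Ran R$. So the family is concordant and $\Delta$ is invertible. Regard $D=\End^*_B(X)$ as a module over itself. Since $\Delta D=D$, the submodules $P_iD$ are concordant, with intersection $P_\Omega D$. The module $D$ is locally coercive by Proposition \ref{unital}. For $r\leq4$, Theorem \ref{main} applied to the vector $1\in D$ gives $\|T_n-P_\Omega\|\to0$.

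On $B^k$, strong and norm convergence coincide. So the last statement follows from Theorem \ref{main}(3) and Proposition \ref{notfinite}.
\end{proof}

\begin{rmk}
The weak topology in Proposition \ref{weak} cannot be replaced by norm convergence in $B$ of the inner products $\langle y,T_nx\rangle$. On $B^k$ with $B$ unital, that is norm convergence of $T_n$, which can fail for concordant families by Corollary \ref{norm}.
\end{rmk}

\subsection{Orders that work on every module}

For an order $w$ and an integer $L\geq1$, put
\[
G_L:=\big\{n\geq0:\{w(n+1),\dots,w(n+L)\}=\{1,\dots,r\}\big\}.
\]
The order is quasi-periodic if some $G_L$ contains all $n\geq0$. Divergence of $\sum_{n\in G_L}1/(n+1)$ for some $L$ is the quasi-normality of \cite{MCB}, in the form given in \cite{Thimm}. The proof of the next estimate uses an argument familiar from weak greedy algorithms \cite{Tem}; see also \cite{BK}.

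\begin{lemma}\label{Hardy}
For any family of complemented submodules, any $i$ and any $N\geq L$,
\[
\|T_NQ_i\|^2\sum_{\substack{n\in G_L\\n\leq N-L}}\frac1{n+1}\leq3L,\qquad
\|T_N^*Q_i\|^2\sum_{\substack{n\in G_L\\n\leq N-L}}\frac1{N-n}\leq3L .
\]
\end{lemma}
\begin{proof}
By representing $\End^*_B(X)$ faithfully, we may work in a Hilbert space. Let $x_0\in\Ran Q_i$ have norm at most one. Put $x_n=T_nx_0$, $d_0=\|x_0\|$ and $d_n=\|x_{n-1}-x_n\|$. By Pythagoras, $\sum_{n\geq1}d_n^2\leq1$.

Each of the vectors $x_0$ and $x_{l-1}-x_l$ lies in the range of some $Q_j$. For $n\in G_L$ with $n\leq N-L$, it follows that
\[
\|x_N\|^2\leq\|x_n\|^2\leq\max_j\|Q_jx_n\|\sum_{l=0}^nd_l\leq(d_{n+1}+\dots+d_{n+L})\sum_{l=0}^nd_l .
\]
The last step holds because each $Q_j$ annihilates one of $x_{n+1},\dots,x_{n+L}$. Divide by $n+1$ and sum. The sequence $d_{n+1}+\dots+d_{n+L}$ has $\ell^2$-norm at most $L$. By Hardy's inequality, the averages $\frac1{n+1}\sum_{l\leq n}d_l$ have $\ell^2$-norm at most $2\sqrt2$. The Cauchy--Schwarz inequality gives the first estimate.

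This estimate involves only $w(1),\dots,w(N)$. Apply it to the reversed string, in which the block at $n$ moves to $N-L-n$. Since $N-L-n+1\leq N-n$, we obtain the second estimate.
\end{proof}

\begin{thm}\label{orders}
Let $w$ be an order such that, for some $L$,
\begin{equation}\label{eq:recur}
\varphi(N):=\sum_{n\in G_L,\ n<N}\frac1{N-n}\longrightarrow\infty\qquad(N\to\infty).
\end{equation}
Then complemented submodules $M_1,\dots,M_r$ of an arbitrary Hilbert $C^*$-module are concordant if and only if $T_n$ converges $*$-strongly.

Condition \eqref{eq:recur} holds whenever $G_L$ has positive natural density. In particular it holds for all quasi-periodic orders, and for almost every path of a stationary ergodic process in which each index has positive probability.
\end{thm}
\begin{proof}
By \eqref{eq:recur} and Lemma \ref{Hardy}, $\|T_N^*Q_i\|\to0$. Let $g(m)$ be the number of elements of $G_L$ less than $m$. Then $\sum_{N\leq m}\varphi(N)\leq g(m)(1+\log m)$, so $g(m)\geq m/(1+\log m)$ for large $m$. Hence
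\[
\sum_{n\in G_L}\frac1{n+1}=\sum_{m\geq1}\frac{g(m)}{m(m+1)}=\infty,
\]
and $\|T_NQ_i\|\to0$ as well. Thus $T_N$ and $T_N^*$ tend pointwise to $0$ on $\overline{\sum M_i^\perp}$, and both fix $\Omega$. So concordance implies $*$-strong convergence. The converse follows from Proposition \ref{weak}.

Suppose that $G_L$ has density $\gamma>0$. For each fixed $j\geq1$, the indices with $2^{-j}N<N-n\leq2^{1-j}N$ contribute at least $\gamma/2+o(1)$ to $\varphi(N)$. This proves \eqref{eq:recur}. For a stationary ergodic process as in the statement, the event $0\in G_L$ has positive probability for some $L$. By the ergodic theorem, that probability is almost surely the density of $G_L$.
\end{proof}

The exceptional null set depends neither on the module nor on the submodules. The cyclic order gives the module version of Halperin's theorem: $(P_r\cdots P_1)^n\to P_\Omega$ $*$-strongly for every concordant family.

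\begin{rmk}\label{example}
Natural density cannot be replaced by lower density, and Corollary \ref{transfer} is false for $*$-strong convergence. Take
\[
B=C([0,1]),\qquad X=\{x\in C([0,1],\C^2):x(0)\in\C e_1\}.
\]
Let $a(t)=\diag(1,t)$ and $b(t)=tp$, where $p$ is the projection onto $\C(e_1-e_2)$. Then $a$ has dense range, and Lemma \ref{triple} gives a concordant triple with $\Omega=0$. If $W$ is a word of length $\ell$ and $t=1/(10\ell)$, then $\|W[a,b]_te_2-e_2\|\leq1/10$ by \eqref{eq:pert}. Therefore
\[
\big|\langle e_1,(e^{-10\ell b}\,W[a,b])_te_2\rangle\big|\geq\tfrac12(1-e^{-1})-\tfrac1{10}>\tfrac15 .
\]
Start with any word and repeat the following step: if the current length is $m$, multiply on the left by $(e^{-a}e^{-b})^m$ and then by $(e^{-b})^{30m}$. For the resulting order, $G_6$ has positive lower density. Nevertheless $\|T_n^*(e_1,0)\|>1/5$ infinitely often, where $e_1$ denotes the constant section.

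For any three subspaces of a Hilbert space, the same order gives $*$-strong convergence. Strong convergence follows from Lemma \ref{Hardy}. For the adjoints, put $Z=P_1P_3P_1P_2P_1$ and factor at the last completed periodic segment. For large $n$ this gives
\[
T_n^*-P_\Omega=C_n(Z^{m_n}-P_\Omega)E_n,\qquad\|C_n\|\leq1,\quad m_n\to\infty,
\]
where $E_n$ is the product of a power of $P_1P_3P_1$, a power of $Z$ and at most six projections. Both sequences of powers converge strongly by Theorem \ref{orders}, so for each $\xi$ the vectors $E_n\xi$ lie in a norm compact set. On such a set, $Z^m\to P_\Omega$ uniformly.
\end{rmk}

\end{document}
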